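\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Si}{{\rm Si}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\val}{{\rm val}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\renewcommand{\labelenumi}{\roman{enumi})}

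\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\Large Bessel models for $\GSp(4)$: Siegel vectors of arbitrary level}

\vspace{3ex}
\begin{minipage}{80ex}
\small{\sc Abstract}. Let $\pi$ be an irreducible representation of $\GSp_4$ over a $p$-adic field with a non-zero vector fixed by the Siegel congruence subgroup of level $\p^n$. We show that a root number is the only obstruction to the existence of a Siegel test vector in a given Bessel model of $\pi$. For unramified Bessel data the test vector exists at the same level $\p^n$. For ramified data the level may have to be raised, and we give a bound for it that is optimal when $p$ is odd and $n\geq3$.
\end{minipage}
\end{center}

\section{Introduction}
The Fourier coefficients of Siegel modular forms of degree $2$ are governed, place by place, by Bessel models of $\GSp_4$. Over a $p$-adic field $F$, such a model depends on a quadratic algebra $L$, of discriminant $\bd$, and on a character $\Lambda$ of $L^\times$, of conductor $m_0$. Existence and uniqueness of these models are treated in \cite{PT}, \cite{RS}. Applications such as \cite{DPSS} also require a vector with prescribed invariance whose Bessel function is non-zero at a prescribed element.

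For modular forms on $\Gamma_0(N)$ the relevant vectors are the \emph{Siegel vectors}, those fixed by a Siegel congruence subgroup $\Si(\p^n)$. The first diagonal element at which their Bessel functions can be non-zero is
$$
 h(0,m_0)=\diag(\varpi^{2m_0},\varpi^{m_0},1,\varpi^{m_0}).
$$
By a \emph{test vector of level $n$} we mean an $\Si(\p^n)$-invariant function $B$ in the Bessel model with $B(h(0,m_0))\neq0$. Sugano \cite{Su} proved that spherical vectors are test vectors. Pitale and Schmidt \cite{PS} proved that a representation with non-zero $\Si(\p)$-invariant vectors has a test vector of level $1$ in each of its Bessel models, with one exception in type IIa. Test vectors for other subgroups are known in particular families, for instance for the Steinberg representation \cite{Pi} and for simple supercuspidals \cite{PSS}. For Siegel vectors of level $n\geq2$, the available results concern dimensions in special cases \cite{Co1}, \cite{Co2}.

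In this paper we remove the restriction to square-free level. Let $\pi$ be any irreducible, admissible representation with a non-zero $\Si(\p^n)$-invariant vector, and fix one of its Bessel models. Theorem \ref{main} shows that a Siegel test vector exists unless
\begin{equation}\label{obstruction}
 \Lambda=\sigma\circ N_{L/F}\quad\text{and}\quad\varepsilon(1/2,\pi\otimes\sigma^{-1})=-1\quad\text{for some character $\sigma$ of $F^\times$},
\end{equation}
in which case there is none of any level. The exception found in \cite{PS} is an instance of (\ref{obstruction}). To describe the level, put $f=2m_0+v(\bd)$ and
\begin{equation}\label{Ndef}
 N(n,f)=\begin{cases}\min(n+f,\,2n)&\text{if }f\leq2n-2,\\2n-1&\text{if }f\geq2n-1.\end{cases}
\end{equation}
If $p$ is odd or $f=0$, the test vector can be taken of level $N(n,f)$, except for one class of tamely ramified split characters, where we obtain $N(n,f)+1$. If $p=2$, the level $2n+8v(2)$ suffices for all Bessel models.

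We have $N(1,f)=1$, which is the level in \cite{PS}. Also $N(n,0)=n$, so that no level is lost for unramified data. Theorem \ref{sharp} shows that, for odd $p$, the number $N(n,f)$ is optimal for every $n\geq3$ and every $f\geq0$. In particular, the literal extension of the theorem of \cite{PS} to level $n$ is false for ramified data, and the optimal level is not monotone in $f$. We do not prove optimality for $n=2$, for $p=2$, or for the extra $1$ in the split case just mentioned.

The Hecke operators of \cite{PS} are replaced here by the Bruhat--Tits building. In Sect.\ \ref{buildingsec} we find an explicit point whose Moy--Prasad group fixes a vector on which the Bessel functional is non-zero. Approximating a unipotent period by compact subgroups in this way is an idea familiar from \cite{MW}, and arguments along geodesics of the building are used in \cite{SS}, \cite{BKV}. Sect.\ \ref{signsec} derives (\ref{obstruction}) from a theorem of Gan and Savin. In Sect.\ \ref{siegelsec} we average our vectors to obtain Siegel vectors, as was done for paramodular vectors in \cite{PS}. The drop from $2n$ to $2n-1$ comes from a finite Jacobi group. Split models need an additional argument, given in Sect.\ \ref{splitsec}. The main results are in Sects.\ \ref{mainsec} and \ref{sharpsec}.

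\section{Basic facts and definitions}
Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\OF$, maximal ideal $\p=\varpi\OF$, residue field $\Fq$ and valuation $v$. Let $\psi$ be a character of $F$ of conductor $\OF$. We fix an integer $n\geq2$ and put
$$
 r=n/2,\qquad\rho=r-1.
$$

\subsubsection*{Groups}
Let $G=\GSp_4(F)$, defined by the form $\mat{}{1_2}{-1_2}{}$, and let $Z$ be its center. The Siegel parabolic subgroup $P=MU$ and its opposite $\bar P=M\bar U$ are made up of the matrices
$$
 [A,\lambda]=\mat{A}{}{}{\lambda\,{}^t\!A^{-1}},\qquad u(X)=\mat1X{}1,\qquad\bar u(Y)=\mat1{}Y1.
$$
The eight root subgroups are denoted by $A_{12},A_{21},X_{ij},Y_{ij}$, after the entries of $A,X,Y$. We write $A_{12}(k)$, and so on, for the subgroup with parameter in $\p^k$. For $N\geq1$ we have $\Si(\p^N)=U(\OF)M(\OF)\bar U(\p^N)$. Let $h(l,m)=\diag(\varpi^{l+2m},\varpi^{l+m},1,\varpi^m)$.

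We call a lattice $\fa=(\p^{a_{ij}})\subset M_4(F)$ \emph{standard} if $\fa^2\subset\fa$, all $a_{ii}\geq1$, and $\fa$ is stable under the symplectic adjoint. Then $G\cap(1+\fa)$ is a pro-$p$ group with an Iwahori factorization for each system of positive roots.

Throughout, $(\pi,V)$ is an irreducible, admissible representation of $G$, with contragredient $\tilde V$. We write $g\phi$ for $\pi(g)\phi$, and $E_C$ for the average over a compact group $C$. If the central character is trivial, then $\pi$ is self-dual.

\subsubsection*{Bessel models}
We identify $S=\mat{\ba}{\bb/2}{\bb/2}{\bc}$ with the form $\ba X^2+\bb XY+\bc Y^2$. As in \cite{PS}, we assume that $\ba,\bb\in\OF$, that $\bc\in\OF^\times$, and that $\bd=\bb^2-4\ba\bc$ generates the discriminant of $L=F[X]/(X^2-\bd)$. Let $\theta(u(X))=\theta_S(u(X))=\psi(\tr(SX))$. For $k=[A,\lambda]$ put $S^k=\lambda^{-1}\,{}^t\!ASA$, so that $\theta(kuk^{-1})=\theta_{S^k}(u)$. Let
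$$
 k(c,y,\lambda)=\big[\mat c{}y1,\lambda\big],\qquad\delta(c)=k(c,0,1).
$$
If $k=k(1,y,\lambda)\in M(\OF)$ and $m\geq0$, then $h(l,m)^{-1}kh(l,m)\in M(\OF)$. Replacing $S$ by $S^k$ therefore does not affect our problem. So we assume that $\bc=1$, that $\bb=0$ if $p$ is odd, and that $v(\ba)=1$ and $\bb\in\p$ if $L/F$ is ramified.

Let $\zeta=\mat{\bb}{1}{-\ba}{0}$, and identify $L$ with $F+F\zeta$. Its orders are $\OF_k=\OF+\p^k\zeta$ for $k\geq0$. Let $T\cong L^\times$ be the group of all $[A,\det A]$ with $A\in L^\times$, and let $t(y)\in T$ correspond to $1+y\zeta$. Put $R=TU$ and $\chi=\Lambda\otimes\theta$, where $\Lambda$ is a character of $T$. A \emph{Bessel functional} is a non-zero $\beta\in{\rm Hom}_R(\pi,\chi)$. It is unique up to scalars \cite{RS}.

We assume that $\Lambda$ is trivial on $\OF^\times$, as it must be if $\pi$ has Siegel vectors. Let $m_0\geq0$ be minimal such that $\Lambda$ is trivial on $\OF_{m_0}^\times$, and put
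$$
 h=h(0,m_0),\qquad f=2m_0+v(\bd).
$$
Thus a test vector of level $N$ is an $\Si(\p^N)$-invariant $\phi$ with $\beta(h\phi)\neq0$. The involution $\tau=k(-1,\bb,1)$ fixes $S$ and induces the non-trivial automorphism of $L$. Hence $\beta^\tau=\beta\circ\pi(\tau)$ is a Bessel functional for the Galois conjugate character $\Lambda^\tau$.

In the split case we also use \emph{split coordinates}. These are obtained by conjugating with an element of $M(\OF)$ that transforms $S$ into $XY$. In them $\theta(u(X))=\psi(x_{12})$, $T=\{\diag(a,b,b,a)\}$, and $\tau\in[\mat{}11{},1]\,T(\OF)$. We put $t_0=\diag(\varpi,1,1,\varpi)$.

\subsubsection*{The building}
We write the points of the standard apartment of the reduced building as $x=(l,m)\in\mathbb R^2$, and put $(w_1,\dots,w_4)=(l+2m,l+m,0,m)$. The \emph{depth} of a matrix $(g_{ij})$ at $x$ is $\min(v(g_{ij})-w_i+w_j)$. For an element $g$ of $U$, of $\bar U$ or of a root subgroup, ``depth'' refers to $g-1$. The Moy--Prasad group $G_{x,t}$ ($t>0$), resp.\ $G_{x,t+}$ ($t\geq0$), consists of the $g\in G$ for which $g-1$ has depth $\geq t$, resp.\ $>t$; see \cite{MP1}. The parahoric subgroup is $G_{x,0}$. For any point $x$ of the building put
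$$
 K_x=G_{x,\rho+},\qquad V_x=V^{K_x},
$$
and let $R_x$ be the stabilizer of $x$ in $R$. Note that
\begin{equation}\label{SiK}
 \Si(\p^n)=M(\OF)K_{(-r,0)}.
\end{equation}
We use three standard facts. The first two follow from the Iwahori factorization.
\begin{itemize}
\item[(B1)] If $y$ is close to $x$, then $K_x\subset K_y\subset G_{x,0}$.
\item[(B2)] If $y$ lies on the geodesic from $x$ to $z$, then $K_y\subset K_xK_z$.
\item[(B3)] The function $l+m$ extends to a convex, $R$-invariant function on the building, which we call the \emph{height}. It is a positive multiple of the Busemann function of the ray $l\to-\infty$.
\end{itemize}

\section{Bessel functionals and the building}\label{buildingsec}
Let $\mu=-1/2$ if $L/F$ is ramified, and $\mu=0$ otherwise. Then
\begin{equation}\label{ineq}
 v(\ba)+2m\geq0\quad\text{and}\quad v(\bb)+m\geq0\qquad\text{for }m\geq\mu,
\end{equation}
with strict inequalities for $m>\mu$. By the Iwasawa decomposition and the action of $L^\times$ on the tree of ${\rm GL}_2(F)$, every $R$-orbit in the building contains a point $(l,m)$ with $m\geq\mu$ or, in the split case, a point of the standard apartment for the split coordinates. Put
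$$
 m_*=\max(\mu,m_0-r),\qquad x_*=(-r,m_*).
$$
We speak of the \emph{flat case} if $L$ is split and $m_*=0$. In split coordinates let $x_s=(-r-s,s)$ and $V_s=V_{x_s}$. Then $t_0x_s=x_{s+1}$ and $\tau x_s=x_{-s}$, and $x_0=x_*$ in the flat case.

Let $\Omega$ be the set of points $x$ such that $\chi$ is trivial on $R\cap K_x$. Let $\Omega_0$ be the set of points of minimal height in $\Omega$.

\begin{lemma}\label{Omega}
A point $(l,m)$ with $m\geq\mu$ lies in $\Omega$ if and only if $l\geq-r$ and $m\geq m_*$. A point of the split apartment lies in $\Omega$ if and only if we are in the flat case and its height is $\geq-r$. Hence $\Omega_0=\bigcup_sRx_s$ in the flat case, and $\Omega_0=Rx_*$ otherwise.
\end{lemma}
\begin{proof}
We have $R\cap K_x=(T\cap K_x)(U\cap K_x)$. The character $\theta$ is trivial on $X_{22}\cap K_x$ exactly if $l\geq-r$, and then it is trivial on $U\cap K_x$ by (\ref{ineq}). Again by (\ref{ineq}), $\OF^\times(T\cap K_x)=\OF_k^\times$ with $k=\lfloor\rho+m\rfloor+1$, and $k\geq m_0$ means $m\geq m_0-r$. On the split apartment $T\cap K_x$ is constant, and $\theta$ involves only $X_{12}$.
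\end{proof}

\begin{lemma}\label{exchange}
Let $L$ be split, $0<s<1$ and $\phi\in V_s$. Then there are $\phi_0\in V_0$ and $\phi_1\in V_1$ with the same image as $\phi$ in the twisted Jacquet module $V_{U,\theta}$.
\end{lemma}
\begin{proof}
By symmetry it suffices to find $\phi_0$. The group $K_{x_s}$ is constant for $0<s<1$, except for a jump at $s=1/2$ when $n$ is odd. By (B1), we only have to pass from $V_{1/2}$ to $V_s$ with $s<1/2$, for $n$ odd. That is, we must achieve invariance under $A_{12}(\rho+\frac12)$.

Let $x=x_{1/2}$. We may assume that $\phi$ is an eigenvector of the abelian group $G_{x,\rho}/K_x$. We may also assume that $X_{12}(-1)$ acts on it by $\theta$, since otherwise its image is zero. The group $X_{22}(-r-\frac12)$ fixes $x$ and acts trivially on $V_{U,\theta}$. The commutator of its element with parameter $b$ and the element of $A_{12}(\rho+\frac12)$ with parameter $y$ is, modulo $K_x$, the element of $X_{12}(-1)$ with parameter $\pm by$. The functions $y\mapsto\psi(by)$ exhaust the characters of $\p^{\rho+1/2}/\p^{\rho+3/2}$. So a suitable translate of $\phi$ is fixed by $A_{12}(\rho+\frac12)$.
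\end{proof}

\begin{proposition}\label{flow}
Assume that $V_x\neq0$ for some $x$. Then every Bessel functional is non-zero on $V_{x_*}$. In the flat case, every non-zero element of ${\rm Hom}_{T(\OF)U}(\pi,\chi)$ is non-zero on $V_j$ for some $j\in\Z$.
\end{proposition}
\begin{proof}
Let $\beta$ be a functional of either kind. The set $D$ of all $x$ with $\beta(V_x)\neq0$ is contained in $\Omega$. It is closed by (B1), and non-empty since $\pi$ is irreducible. Suppose that $x\in D$, $y\in\Omega$ and
\begin{equation}\label{step}
 K_y=(R\cap K_y)K_x.
\end{equation}
Then $\beta(E_{K_y}\phi)=\beta(\phi)$ for $\phi\in V_x$, so that $y\in D$.

After translating $\beta$ by an element of $R$, the set $D$ contains a point $x=(l,m)$ of one of the two kinds in Lemma \ref{Omega}. Decreasing $l$ slightly enlarges only $U\cap K_x$, so (\ref{step}) holds for this move. As $D$ is closed, we can decrease $l$ until we reach the boundary of $\Omega$. In the split apartment we arrive at some $x_s$, and Lemma \ref{exchange} finishes the proof.

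Otherwise we arrive at $(-r,m)$ with $m\geq m_*$. If $m>m_*$, then decreasing $m$ slightly adds to $K_x$ the elements of depth $\rho$ in $X_{11}$, $X_{12}$ and $A_{12}$. By the strict inequalities (\ref{ineq}), such an element of $A_{12}$, with parameter $y$, is congruent to $t(y)$ modulo $K_x$. Hence (\ref{step}) holds again, and we can continue until $m=m_*$.
\end{proof}

\begin{lemma}\label{orth}
Let $x\in\Omega_0$, and let $\tilde\phi\in\tilde V_x$ transform under $R_x$ by $\chi^{-1}$. Assume that $\langle V_{gx},\tilde\phi\rangle\neq0$ for some $g\in R\setminus R_x$. Then $E_{K_y}\tilde\phi\neq0$ for points $y\in\Omega_0\setminus\{x\}$ arbitrarily close to $x$.
\end{lemma}
\begin{proof}
Take $y\neq x$ close to $x$ on the geodesic from $x$ to $gx$. By (B2), $E_{K_y}\tilde\phi\neq0$. Since $R\cap K_y\subset R_x$, this forces $y\in\Omega$. By (B3), the height of $y$ is at most that of $x$.
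\end{proof}

\begin{corollary}\label{exist}
Let $L$ be a field. If $V_{x_*}$ contains a vector $\phi\neq0$ transforming under $R_{x_*}$ by $\chi$, then $\pi$ has a Bessel functional.
\end{corollary}
\begin{proof}
Choose $\tilde\phi$ as in Lemma \ref{orth} with $\langle\phi,\tilde\phi\rangle=1$. Since $\Omega_0$ is discrete, $\langle g\phi,\tilde\phi\rangle=0$ for $g\in R\setminus R_{x_*}$. So the $\chi$-average of $\phi$ over any open subgroup of $R$ that contains $Z$ and is compact modulo $Z$ is non-zero. These subgroups exhaust $R$, whence $V_{R,\chi}\neq0$.
\end{proof}

\section{The root number}\label{signsec}
Identify $G/Z$ with ${\rm SO}(\cV)$, where $\cV$ has the basis $z_{\pm1},z_{\pm2},z_0$ and the form $Q=x_1x_{-1}+x_2x_{-2}+x_0^2$. The Lie algebra is $\bigwedge^2\cV$. The element $[A,\lambda]$ multiplies $z_{\pm1}$ by $(\det A/\lambda)^{\pm1}$, and acts on $\cV_3=\langle z_{\pm2},z_0\rangle$ through ${\rm PGL}_2(F)\cong{\rm SO}(\cV_3)$. The group $U$ consists of the elements $\exp(z_1\wedge y)$ with $y\in\cV_3$.

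Let $\pi$ have trivial central character. Let $\varepsilon(1/2,\pi)$ be the root number of its degree $4$ $L$-function, defined by the doubling method \cite{LR}. For $\epsilon=\pm1$, extend $\pi$ to a representation $\pi^\epsilon$ of ${\rm O}(\cV)$ by letting $-1$ act by $\epsilon$. Gan and Savin \cite[Theorem 1.4]{GS} proved that $\pi^\epsilon$ has a non-zero theta lift to ${\rm Mp}_4(F)$ if and only if $\epsilon=\varepsilon(1/2,\pi)$. Having a non-zero lift means being a quotient of the Schwartz space $\mathcal S(\cV^2)$. The Howe duality used in \cite{GS} is known for all $p$ by \cite{GT}. The link between Bessel functionals and this lift, which appears in the next proof, goes back to \cite{Fu}.

\begin{lemma}\label{sign}
\begin{enumerate}
\item If $\beta$ is a Bessel functional for $\Lambda=\sigma\circ N_{L/F}$, then $\beta^\tau=\varepsilon(1/2,\pi\otimes\sigma^{-1})\beta$.
\item If $\pi$ has a non-zero functional invariant under all $[A,\pm\det A]$, then $\varepsilon(1/2,\pi)=1$.
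\end{enumerate}
\end{lemma}
\begin{proof}
i) Since $\tau$ has multiplier $1$, we may twist and assume that $\sigma=1$. By uniqueness, $\beta^\tau=\epsilon\beta$ for a sign $\epsilon$. We have $\theta(\exp(z_1\wedge y))=\psi((y,z))$ for an anisotropic $z\in\cV_3$. The stabilizer $H$ of the pair $(z_1,z)$ in ${\rm O}(\cV)$ is unimodular, and is generated by $T/Z$, $-\tau$, and the $\exp(z_1\wedge y)$ with $y\perp z$. Thus $\beta$ is $H$-invariant on $\pi^\epsilon$. Consider
$$
 \int_{H\backslash{\rm O}(\cV)}\Psi(g^{-1}z_1,g^{-1}z)\,\beta(g\phi)\,dg,\qquad\Psi\in\mathcal S(\cV^2),\ \phi\in V.
$$
The boundary of the orbit of $(z_1,z)$ consists of pairs with first entry $0$. Fix $b\in F$ such that $u=\exp(bz_1\wedge z)$ has $\theta(u)\neq1$. If $g^{-1}z$ is bounded and $g^{-1}z_1$ is small enough, then $g^{-1}ug$ fixes $\phi$, and so $\beta(g\phi)=0$. The integrand therefore has compact support. We obtain a non-zero invariant pairing of $\mathcal S(\cV^2)$ with the self-dual representation $\pi^\epsilon$. Hence $\epsilon=\varepsilon(1/2,\pi)$.

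ii) On $\pi^+$ the functional is invariant under ${\rm O}(\cV_3)$, the stabilizer of $(z_1,z_{-1})$. The orbit of this pair is closed, so the same construction applies.
\end{proof}

\section{Averaging to Siegel vectors}\label{siegelsec}
In this section $\beta$ is a Bessel functional, $x=x_*$, $m=m_*$, and we assume that $V_x\neq0$. Let $M_h=hM(\OF)h^{-1}$. This group contains $\tau$, and $T_h=T\cap M_h$ equals $\OF_{m_0}^\times$. If $\phi$ is fixed by $h\bar U(\p^N)h^{-1}$, then
\begin{equation}\label{average}
 \beta\big(hE_{\Si(\p^N)}h^{-1}\phi\big)=\int_{M_h}\beta(k\phi)\,dk,
\end{equation}
since $\theta$ is trivial on $hU(\OF)h^{-1}$. We have to make this integral non-zero.

For $\phi\in V_x$ and $w\geq0$, let $\phi^w$ be the average of $\theta(u)^{-1}u\phi$ over the $u\in U$ of depth $\geq-w$ at $x$. The elements of $h\bar U(\p^N)h^{-1}$ have depth $\geq N-r-2(m_0-m)$, and conjugation by such a $u$ lowers depths by at most $2w$. Hence
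\begin{equation}\label{level}
 \phi^w\text{ is fixed by }h\bar U(\p^N)h^{-1}\qquad\text{if }N\geq n+2(m_0-m)+2w.
\end{equation}
Put $\val(aX^2+bXY+cY^2)=\min(v(a)+2m,v(b)+m,v(c))$, and
$$
 \Sigma=\{k\in M_h:\ \val(S^k-S)>\rho+w\}.
$$
By orthogonality of characters, $\beta(k\phi^w)$ equals $\beta(k\phi)$ for $k\in\Sigma$, and vanishes on $M_h\setminus\Sigma$.

Let $k=[A,\lambda']\in M_h$ be such that the $Y^2$-coefficient of $S^k$ is a unit, as it is for $k\in\Sigma$. If $^t(a,b)$ is the second column of $A$, then $b+a\zeta$ lies in $\OF_{m_0}^\times$ and has the same second column. Therefore
\begin{equation}\label{decomp}
 k\in T_h\,k(c,y,\lambda)\qquad\text{for some }c,\lambda\in\OF^\times,\ y\in\p^{-m_0}.
\end{equation}

\begin{lemma}\label{small}
Assume that $m_*=\mu$ and that $\beta+\beta^\tau$ is non-zero on $V_x$. Then there is a test vector of level $n+f$.
\end{lemma}
\begin{proof}
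Take $w=v(\bd)/2+\mu$, so that (\ref{level}) holds for $N=n+f$. We claim that any $k=k(c,y,\lambda)\in\Sigma$ lies in $K_x\cup\tau K_x$. Evidently $v(\lambda-1)>\rho+w$, and hence $\val(\lambda S^k-S)>\rho+w$. Let $\gamma,\bar\gamma$ be the roots of $S(1,Y)$. The roots of $\lambda S^k(1,Y)$ are $\gamma'=c\gamma-y$ and $\bar\gamma'=c\bar\gamma-y$. Replacing $k$ by $\tau k$ interchanges them.

If $L$ is split, Hensel's lemma shows that, after such a replacement, $v(\gamma'-\gamma)>\rho$ and $v(\bar\gamma'-\bar\gamma)>\rho$. Then $k\in K_x$. If $L$ is a field, extend $v$ to $L$ and put $\nu=v+\mu$. Then $\nu(a+b\gamma)=\min(v(a)+\mu,v(b))$ for $a,b\in F$. Evaluating $\lambda S^k-S$ at $(1,\gamma)$ gives
$$
 \nu(\gamma'-\gamma)+\nu(\gamma'-\bar\gamma)>\rho+w.
$$
The smaller summand is at most $\nu(\gamma-\bar\gamma)=w$, so the larger one exceeds $\rho$. After the replacement we get $v(c-1)>\rho$ and $v(y)+\mu>\rho$. This proves the claim.

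Now $\Sigma=\tau\Sigma$, and $\beta+\beta^\tau$ is invariant under $T_h$ and $\tau$. By (\ref{decomp}) and the claim,
$$
 \int_{M_h}\beta(k\phi^w)\,dk=\frac12\int_\Sigma(\beta+\beta^\tau)(k\phi)\,dk=\frac{{\rm vol}(\Sigma)}2\,(\beta+\beta^\tau)(\phi).
$$
This is non-zero for a suitable $\phi\in V_x$.
\end{proof}

\begin{lemma}\label{large}
Let $w=v(2)$. Assume that $m_*>\mu$, and that $m_*>w$ if $p=2$. Let $\phi\in V_x$ transform under $R_x$ by $\chi$, with $\beta(\phi)=1$. Then $\beta(k\phi^w)\in\{0,1\}$ for all $k\in M_h$. In particular, there is a test vector of level $2n+2v(2)$.
\end{lemma}
\begin{proof}
Such a $\phi$ exists by Proposition \ref{flow}, and $m=m_0-r$. We may assume that $\bb=0$ and $v(\ba)+2m>0$. For $p=2$ this is achieved by conjugating with $k(1,-\bb/2,1)$, which lies in $M_h$ and fixes $x$. The description $\OF_j=\OF+\p^j\zeta$ then remains valid for $j\geq w$.

If $k(c,y,\lambda)\in\Sigma$, then $v(\lambda-1)>\rho$ and $v(2y)+m>\rho+w$, so that $k(c,y,\lambda)\in\delta(c)K_x$. By (\ref{decomp}), it suffices to show that $\beta(\delta(c)\phi)=0$ if $s=v(c-1)\leq\rho$.

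Let $y\in\p^{m_0-1-s}$. Then $v(y)\geq m$, so $t(y)$ and $t(y/c)$ lie in $R_x$. The ${\rm GL}_2$-blocks of $\delta(c)^{-1}t(y)\delta(c)$ and $t(y/c)$ differ only in the lower left entry. The difference is $\ba y(c-c^{-1})$, up to sign, and has depth at least $\rho+v(\ba)+2m>\rho$. Hence
$$
 \Lambda(t(y))\,\beta(\delta(c)\phi)=\Lambda(t(y/c))\,\beta(\delta(c)\phi).
$$
Modulo $\OF_{m_0}^\times$ we have $t(y)t(y/c)^{-1}\equiv t(y(1-c^{-1}))$, and these elements exhaust $\OF_{m_0-1}^\times/\OF_{m_0}^\times$. Since $\Lambda$ is non-trivial on this group, $\beta(\delta(c)\phi)=0$. The last assertion follows from (\ref{average}) and (\ref{level}).
\end{proof}

\subsection*{A finite Jacobi group}
Let $p$ be odd and $f\geq2n-2$. We write $\beta_h=\beta\circ\pi(h)$. This is a Bessel functional for $S^h=a_hX^2+Y^2$, where $v(a_h)=f$.

Let $e_1,\dots,e_4$ be the standard basis of $F^4$, and $\cL=\OF e_1\oplus\p^{2n-1}e_3$. We use block matrices relative to the three lattices $\OF e_2$, $\cL$, $\OF e_4$, in this order. An entry $\p^k$ stands for $\p^k$ times the module of homomorphisms between the two lattices concerned. Put
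\begin{equation}\label{block}
 \fa=\begin{bmatrix}\p&\p^n&\p^{-1}\\\OF&\p&\p^{1-n}\\\p^{2n-1}&\p^{2n-1}&\p\end{bmatrix},\qquad
 \mathfrak h=\begin{bmatrix}0&\p^{n-1}&\p^{-1}\\0&0&\p^{-n}\\0&0&0\end{bmatrix}.
\end{equation}
The products $\fa^2$, $\fa\mathfrak h$ and $\mathfrak h\fa$ lie in $\fa$ and have integral upper right entry. So $\fa$ is standard, and $g\mapsto\psi(g_{24})$ is a character of $C=G\cap(1+\fa)$. The group $C$ is generated by the diagonal elements congruent to $1$ modulo $\p$ and by
$$
 A_{12}(0),\ A_{21}(n),\ X_{11}(2-2n),\ X_{12}(1-n),\ X_{22}(-1),\ Y_{11}(2n),\ Y_{12}(2n-1),\ Y_{22}(2n-1).
$$
On $C\cap U$ the character agrees with $\theta_{S^h}$. Let $W\subset V$ be its eigenspace.

Both $\SL(\cL)$ and $\mathcal H=G\cap(1+\mathfrak h)=A_{21}(n-1)X_{12}(-n)X_{22}(-1)$ normalize $C$ and its character. They act on $W$ through the semidirect product of $\SL_2(\Fq)$ and the Heisenberg group of order $q^3$, with non-trivial central character. By the Stone--von Neumann theorem,
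\begin{equation}\label{Weil}
 W\cong\omega_\psi\otimes\kappa,
\end{equation}
where $\omega_\psi$ is the Weil representation and $\kappa$ is a representation of $\SL_2(\Fq)$. The groups
$$
 \cU=X_{11}(1-2n)X_{12}(-n),\qquad\bar\cU=Y_{11}(2n-1)A_{21}(n-1)
$$
are conjugate under $\SL(\cL)$. In the Schr\"odinger model of $\omega_\psi$, the $X_{12}(-n)$-invariants are spanned by the delta function at $0$, which is fixed by $\cU$. The $A_{21}(n-1)$-invariants are the constants, which are fixed by $\bar\cU$. The torus $\delta(\OF^\times)$ acts on both lines by the quadratic character.

\begin{lemma}\label{verylarge}
If $p$ is odd and $f\geq2n-1$, then there is a test vector of level $2n-1$.
\end{lemma}
\begin{proof}
We have $m_*>\mu$. Let $\phi$ be as in Lemma \ref{large}. Then $h^{-1}\phi\in V_{(-r,-r)}$ is fixed by $C\cap\bar U$. On its projection to $W$, the functional $\beta'=\beta_h\circ E_{\delta(\OF^\times)}$ takes the value $\beta'(E_{C\cap M}h^{-1}\phi)$, which is positive by Lemma \ref{large}. So $\beta'$ is non-zero on $W$. It is $\cU$-invariant, because $f\geq2n-1$.

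For any representation of $\SL_2(\Fq)$, averaging over the upper unipotent subgroup maps the invariants of the lower one bijectively onto the invariants of the upper one \cite{HL}. By (\ref{Weil}), $E_\cU:W^{\bar\cU}\to W^\cU$ is bijective. Hence there is a $\phi'\in W$, fixed by $\bar\cU$ and $\delta(\OF^\times)$, with $\beta_h(\phi')=1$. It is fixed by $\bar U(\p^{2n-1})$.

Let $k\in M(\OF)$ with $\beta_h(k\phi')\neq0$. Then $\theta_{S^{hk}}$ and $\theta_{S^h}$ agree on $C\cap U$. By (\ref{decomp}), $k\in(h^{-1}T_hh)\,k(c,y,\lambda)$ with $y\in\p^{n-1}$ and $\lambda\in1+\p$. This $k(c,y,\lambda)$ fixes $\phi'$, so $\beta_h(k\phi')=1$. Now apply (\ref{average}) to $h\phi'$.
\end{proof}

\section{Split Bessel models}\label{splitsec}
We work in split coordinates, and write $V_{0+}$ and $V_{0-}$ for $V_s$ and $V_{-s}$ with $s>0$ small. The group $U'=A_{21}X_{22}Y_{11}$ is the unipotent radical of a Siegel parabolic subgroup whose Levi factor has center $T$. For small $s>0$ we have $K_{x_s}=(U'\cap K_{x_s})K_{x_0}$.

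\begin{lemma}\label{edge}
If $\Lambda(t_0)\neq\Lambda^\tau(t_0)$ and $\beta+\beta^\tau$ vanishes on $V_0$, then $\beta$ vanishes on $V_{0+}$ and $V_{0-}$.
\end{lemma}
\begin{proof}
Let $\phi\in V_{0+}$. By Lemma \ref{exchange}, $\beta+\beta^\tau$ vanishes on $\phi$ and on $t_0^{-1}\phi$. Hence $\beta(\phi)=\beta^\tau(\phi)=0$. Finally, $V_{0-}=\tau V_{0+}$.
\end{proof}

In the next two lemmas $\pi$ has trivial central character. They concern the condition
\begin{equation}\label{new}
 V_{0+}^{T(\OF)}=0,
\end{equation}
which is equivalent to the same condition for $V_{0-}$ or for $\tilde V_{0\pm}$.

\begin{lemma}\label{plus}
If $\pi$ satisfies (\ref{new}) and has a non-zero $\Si(\p^n)$-invariant vector, then $\varepsilon(1/2,\pi)=1$.
\end{lemma}
\begin{proof}
Let $\tilde\phi\in\tilde V$ be non-zero and $\Si(\p^n)$-invariant. By (\ref{new}), its average over $U'\cap K_{x_s}$ vanishes for small $s>0$. This group fixes $t_0^j\phi$ for any $\phi\in V$ and large $j$, and for all $j\geq1$ if $\phi\in V_0$. In these cases $\langle t_0^j\phi,\tilde\phi\rangle=0$. By the Cartan decomposition, the integrand in
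$$
 \phi\longmapsto\int_{{\rm PGL}_2(F)}\big\langle[A,\det A]\phi,\tilde\phi\big\rangle\,dA
$$
has compact support, and on $V_0$ this functional is a positive multiple of $\tilde\phi$. It is also invariant under $[1,-1]$, which is central in $M$ and fixes $\tilde\phi$. Now apply Lemma \ref{sign} ii).
\end{proof}

\begin{lemma}\label{minus}
Let $\Lambda\neq\Lambda^\tau$ be unramified, and let $\beta$ be a Bessel functional. Assume that $V_0\neq0$ and that $\beta+\beta^\tau$ vanishes on $V_0$. Then (\ref{new}) holds and $\varepsilon(1/2,\pi)=-1$.
\end{lemma}
\begin{proof}
By Proposition \ref{flow} and Lemma \ref{edge}, $\beta$ is non-zero on $V_0$ and zero on $V_{0\pm}$. We first suppose that (\ref{new}) fails and derive a contradiction.

\emph{The case $n\geq3$.} Use the model ${\rm SO}(\cV)$. We label its basis so that the Lie algebra of $TU'/Z$ is $z_2\wedge\cV$, and $X_{12}$ corresponds to $z_1\wedge z_0$. Give $z_{\pm1}$ the weight $\pm r$ and the other basis vectors the weight $0$. The space $V_0$ is a sum of characters of $G_{x_0,\rho}/K_{x_0}$. Under the Moy--Prasad isomorphism, each is $\psi\circ\omega$ for an alternating form $\omega$ on $\cV$ with
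$$
 v(\omega(z_i,z_j))\geq-r+{\rm wt}(z_i)+{\rm wt}(z_j).
$$
The form $\omega$ is determined modulo the forms satisfying the strict inequalities.

Let ${\rm Pf}(\omega)=\frac12\omega\wedge\omega\in\bigwedge^4\cV^*\cong\cV$ and $\Delta(\omega)=Q({\rm Pf}(\omega))$. This is an invariant polynomial of degree $4$ with integer coefficients. So $\Delta(\omega)\in\p^{-2n}$, and its class modulo $\p^{1-2n}$ depends only on the character. Since $\pi$ is irreducible, any two characters in $V_0$ are intertwined by some $g\in G$. Working in an apartment containing $x_0$ and $gx_0$, as in \cite{MP1}, one sees that they are represented by conjugate forms. Hence the class of $\Delta$ is the same for all characters in $V_0$.

A character occurring in $V_{0+}^{T(\OF)}$ is represented by a form with $\omega(z_2,\cdot)=0$. Then ${\rm Pf}(\omega)\in Fz_2$, so the common class is zero.

Now take an eigenvector $\phi\in V_0$ with $\beta(\phi)\neq0$. Its character is trivial on $z_2\wedge z_{-2}$ and $z_1\wedge z_{\pm2}$, and non-trivial on $z_1\wedge z_0$. We may assume that it is also trivial on $z_0\wedge z_{\pm2}$. This is automatic for odd $n$. For even $n$ we translate $\phi$ by $X_{11}(-r)X_{22}(-r)$, as in Lemma \ref{exchange}. Choose $\omega$ with these five coordinates equal to zero. Then
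$$
 \Delta(\omega)=\pm\,\omega(z_1,z_0)^2\,\omega(z_{-1},z_2)\,\omega(z_{-1},z_{-2}).
$$
Since this lies in $\p^{1-2n}$, the character is trivial on one of $z_{-1}\wedge z_{\pm2}$. Thus $\phi\in V_{0+}$ or $\phi\in V_{0-}$, a contradiction.

\emph{The case $n=2$.} Conjugating by $h(1,0)$, we view $V_0$ as a unitary representation of $\GSp_4(\Fq)$. Let $\phi\neq0$ be the vector representing $\beta|_{V_0}$. It is fixed by $T(\Fq)$, transforms under $U(\Fq)$ by a non-trivial character $\psi_0(x_{12})$, satisfies $\tau\phi=-\phi$, and has average zero over $U'(\Fq)$.

The group defining $V_{0+}$ is the pro-unipotent radical of a parahoric subgroup attached to the centralizer of $T$. By \cite[Proposition 6.7]{MP2}, $V_{0+}$ therefore injects into the Jacquet module $V_{U'}$. Hence $\pi$ embeds in a representation induced from $\bar P$ whose inducing datum is trivial on the maximal compact subgroup of the center of $M$. By the Iwasawa decomposition, there is a linear form $\ell$ on $V_0$ such that $\Phi(g)=\ell(g\phi)$ is a non-zero function on $\GSp_4(\Fq)$, left invariant under $\bar U$ and the center of $M$. For the rest of this case all groups are taken over $\Fq$.

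If $g^{-1}\bar Pg$ is not opposite to $P$, then either the character of $U$ is non-trivial on $U\cap g^{-1}\bar Ug$, or $g^{-1}\bar Ug$ is conjugate to $U'$ under $\langle\tau\rangle U$. In both cases $\Phi(g)=0$. So $\Phi$ is supported on $\bar UMU$. Its restriction to $M$ is right invariant under the diagonal torus, which is generated by $T$ and the center of $M$.

Let $s_2$ be the Weyl element $e_1\mapsto-e_3$, $e_3\mapsto e_1$. Then $s_2^{-1}Us_2=U'$, so $\sum_X\Phi(ku(X)s_2)=0$ for $k\in M$. The element $u(X)s_2$ lies in $\bar UMU$ only if $x_{11}\neq0$. In that case it lies in $\bar U\,k(1,y,1)\,\delta(-x_{11})\,u(X')$, where $y=x_{12}/x_{11}$ and $x'_{12}=-y$. It follows that
$$
 \sum_{y\in\Fq}\psi_0(-y)\,\Phi\big(k\,k(1,y,1)\big)=0\qquad\text{for all }k\in M.
$$
By torus invariance, the same holds for every non-trivial character in place of $\psi_0$. Hence $\Phi|_M$ is right invariant under $A_{21}$. Since $\Phi(k\tau)=-\Phi(k)$, it is also right invariant under $A_{12}$. It is therefore constant, and then zero. This is a contradiction, and (\ref{new}) is proved.

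\emph{The root number.} Let $V'$ be the $\chi$-eigenspace of $R_{x_0}$ in $V_0$, and let $\mathcal M$ be the space of $\chi$-coinvariants of $T(\OF)U$ in $V$. The map $\bigoplus_{j\in\Z}t_0^jV'\to\mathcal M$ is surjective by Proposition \ref{flow}. We claim that it is injective.

Let $\tilde\phi\in\tilde V_0$ transform under $R_{x_0}$ by $\chi^{-1}$. The points of $\Omega_0$ near $x_0$ lie in $R_{x_0}x_s$ with $s$ small. So by Lemma \ref{orth} and (\ref{new}), $\langle gV',\tilde\phi\rangle=0$ for $g\in R\setminus R_{x_0}$. If $\sum t_0^j\phi_j$ has image zero, then its $\chi$-average over a large compact subgroup of $T(\OF)U$ vanishes. Pairing with $\tilde\phi$ gives $\langle\phi_0,\tilde\phi\rangle=0$ for all such $\tilde\phi$, so $\phi_0=0$. By translation, all $\phi_j$ vanish.

We can therefore define a Bessel functional $\beta_1$ for the trivial character of $T$ by $\beta_1(t_0^j\phi)=\beta(\phi)$ for $\phi\in V'$. It satisfies $\beta_1^\tau=-\beta_1$. Lemma \ref{sign} i) gives $\varepsilon(1/2,\pi)=-1$.
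\end{proof}

\section{The main result}\label{mainsec}
\begin{theorem}\label{main}
Let $n\geq2$, and let $\pi$ be an irreducible, admissible representation of $\GSp_4(F)$ with a non-zero $\Si(\p^n)$-invariant vector. Assume that $\pi$ has a $(\Lambda,\theta)$-Bessel model, and put $f=2m_0+v(\bd)$.

If (\ref{obstruction}) holds, then the Bessel function of every Siegel vector, of any level, vanishes at all $h(l,m)$ with $m\geq0$. Otherwise the model contains an $\Si(\p^N)$-invariant function $B$ with $B(h(0,m_0))\neq0$, where $N$ can be taken as follows.
\begin{enumerate}
\item If $f=0$, then $N=n$.
\item If $p$ is odd, then $N=N(n,f)$, as in (\ref{Ndef}), with one exception. If $L$ is split, $\Lambda$ is ramified, and $\Lambda/\Lambda^\tau$ is unramified and non-trivial, then $f=2$ and $N=N(n,2)+1=n+3$.
\item If $p=2$, then $N=2n+8v(2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (\ref{obstruction}) holds, then $\beta^\tau=-\beta$ by Lemma \ref{sign}. The vanishing follows, since $h(l,m)^{-1}\tau h(l,m)\in M(\OF)$. Assume from now on that (\ref{obstruction}) fails. By (\ref{SiK}) and Proposition \ref{flow}, there is a $\phi\in V_{x_*}$ with $\beta(\phi)=1$ that transforms under $R_{x_*}$ by $\chi$.

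Suppose first that $m_*=\mu$. If $\Lambda=\Lambda^\tau$, then $\Lambda$ factors through the norm, and $\beta^\tau=\beta$ by Lemma \ref{sign}. If $\Lambda$ and $\Lambda^\tau$ differ on $T\cap R_{x_*}$, then $\beta^\tau(\phi)=0$. In both cases Lemma \ref{small} gives a test vector of level $n+f$.

If $L$ is a field, then $T\subset R_{x_*}$. So the only case left is that $L$ is split and $\Lambda/\Lambda^\tau$ is unramified and non-trivial. If $\Lambda$ is unramified, twist $\pi$ by an unramified character so that its central character is trivial. Lemmas \ref{plus} and \ref{minus} show that $\beta+\beta^\tau$ cannot vanish on $V_0$, and Lemma \ref{small} gives level $n$.

If $\Lambda$ is ramified, note that $\phi$ is fixed by $G_{x_s,(\rho+1/2)+}$ for small $s>0$. Replace $n$ by $n+1$. Decreasing $l$ as in the proof of Proposition \ref{flow}, we see that $\beta$ is non-zero on the new space $V_{0+}$. Lemmas \ref{edge} and \ref{small} then give level $n+1+f$. For odd $p$, the restriction of $\Lambda$ to $T(\OF)$ is quadratic in this case, so $m_0=1$ and $f=2$.

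This proves i). For odd $p$ the condition $m_*=\mu$ means $f\leq n$, and the remaining cases of ii) follow from Lemmas \ref{large} and \ref{verylarge}.

Finally let $p=2$ and $e=v(2)$. If $m_0>r+e$, Lemma \ref{large} applies. Otherwise replace $n$ by $n'=n+2e+1$, for which $m_*=\mu$. We obtain level $n'+f$ if $L$ is a field, and at most $n'+1+f$ if $L$ is split. Since $2m_0\leq n+2e$ and $v(\bd)\leq2e+1$, both are at most $2n+6e+2\leq2n+8e$.
\end{proof}

\section{Optimality of the level}\label{sharpsec}
In this section $p$ is odd, $n\geq3$, and $L$ is a field. Let $\fa$ be a standard lattice and $\fa^\perp=\{\xi:\tr(\xi\fa)\subset\OF\}$. Any $\Xi\in\mathfrak{sp}_4(F)$ with $\tr(\Xi\fa^2)\subset\OF$ defines a character $\psi_\Xi(g)=\psi(\tr(\Xi(g-1)))$ of $G\cap(1+\fa)$. We call $\pi$ \emph{regular} if it contains a character $\psi_\Xi$ of some $G_{x,\rho}$, where $\Xi$ has depth $\geq-r$ at $x$ and
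\begin{equation}\label{regular}
 v(\det\Xi)=-2n,\qquad\det\Xi\notin\bd F^{\times2}.
\end{equation}
The next lemma is the usual intertwining argument of Kirillov theory \cite{Ho}.

\begin{lemma}\label{intertwine}
Let $\pi$ be regular. Assume that it contains a character $\psi_{\Xi'}$ of $\Sp_4(F)\cap(1+\fa)$. Then some $\xi\in\mathfrak{sp}_4(F)\cap(\Xi'+\fa^\perp)$ is conjugate to an element that differs from $\Xi$ by a matrix of depth $>-r$ at $x$. In particular, $\tr(\xi^2)\in\p^{-n}$ and $\xi$ satisfies (\ref{regular}).
\end{lemma}
\begin{proof}
Let $\mathfrak b$ be the lattice of matrices of depth $\geq\rho$ at $x$, so that $\mathfrak b^\perp$ consists of those of depth $>-r$. Since $\pi$ is irreducible, we can conjugate $(\mathfrak b,\Xi)$ so that the two characters agree on the intersection of their domains. Evaluating them on Cayley transforms shows that $\tr((\Xi-\Xi')Y)\in\OF$ for $Y\in\mathfrak{sp}_4\cap\fa\cap\mathfrak b$. By duality, $\Xi-\Xi'\in(\mathfrak{sp}_4\cap\fa^\perp)+(\mathfrak{sp}_4\cap\mathfrak b^\perp)$.
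\end{proof}

For $2\leq j<N$ and $i=\lceil j/2\rceil$, the lattice
$$
 \fa(N,j)=\begin{bmatrix}\p&\OF&\p^{-j}&\p^{-i}\\\p^i&\p&\p^{-i}&\p^{-1}\\\p^N&\p^N&\p&\p^i\\\p^N&\p^N&\OF&\p\end{bmatrix}
$$
is standard. For $s\in\p^{j-1}$, the function $\psi(sg_{13}+g_{24})$ is a character of $C(N,j)=\Sp_4(F)\cap(1+\fa(N,j))$, of the form just considered.

\begin{lemma}\label{notype}
A regular $\pi$ does not contain this character in either of the following cases.
\begin{enumerate}
\item $v(s)=j-1$, $-s\in\bd F^{\times2}$ and $N\leq\min(2n-1,n+j-2)$.
\item $s=0$, $N=2n-2$ and $j=2n-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise take $\xi=\mat{\alpha}{B}{S'}{-{}^t\alpha}$ as in Lemma \ref{intertwine}. Its coset is stable under conjugation by $C(N,j)$. Conjugating by $A_{21}(i)$, we make $S'=\diag(s_1,s_2)$, with $s_1\in s+\p^j$ and $s_2\in1+\p$. Conjugation by $u(X)$ adds $XS'$ to $\alpha$. So we may assume that
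\begin{equation}\label{xi}
 \xi=\begin{bmatrix}\alpha_1&0&B_{11}&B_{12}\\\alpha_2&0&B_{12}&B_{22}\\s_1&0&-\alpha_1&-\alpha_2\\0&s_2&0&0\end{bmatrix},\qquad\alpha_1\in\p^{-1},\quad\alpha_2\in\OF,\quad B_{11},B_{12},B_{22}\in\p^{-N},
\end{equation}
with $\alpha_1=0$ in case i). We compute
\begin{align*}
 \tfrac12\tr(\xi^2)&=\alpha_1^2+s_1B_{11}+s_2B_{22},\\
 \det\xi&=s_2\big(\alpha_1^2B_{22}-2\alpha_1\alpha_2B_{12}+\alpha_2^2B_{11}+s_1B_{11}B_{22}-s_1B_{12}^2\big).
\end{align*}
In both cases $s_1B_{11}\in\p^{1-n}$, so the first formula gives $B_{22}\in\p^{-n}$. Since $n\geq3$, the second gives $\det\xi\equiv-s_1s_2B_{12}^2$ modulo $\p^{1-2n}$. In case i), together with $v(\det\xi)=-2n$, this implies $\det\xi\in\bd F^{\times2}$. In case ii) it implies $\det\xi\in\p^{1-2n}$. Both contradict (\ref{regular}).
\end{proof}

\begin{proposition}\label{lower}
A regular $\pi$ has no test vector of level $N=N(n,f)-1$, for any $\Lambda$.
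\end{proposition}
\begin{proof}
Let $\phi$ be such a vector. If $f=0$, use (\ref{SiK}) for $n-1$, and Lemma \ref{intertwine} with $\Xi'=0$. We get a $\xi$ of depth $\geq-(n-1)/2$ at some point, which contradicts $v(\det\xi)=-2n$.

If $1\leq f\leq2n-3$, take $j=f+1$ and $s=a_h=\ba\varpi^{2m_0}$. If $f\geq2n-1$, take $j=2n-3$ and $s=0$. In both cases $C(N,j)\cap\bar P$ fixes $\phi$, and the character of $C(N,j)$ agrees with $\theta_{S^h}$ on $C(N,j)\cap U$. So projecting $\phi$ to the eigenspace of this character does not change $\beta(h\phi)$. This contradicts Lemma \ref{notype}.

It remains to treat $f=2n-2$ and $N=2n-1$. The projection of $\phi$ to $W$ is fixed by $\bar\cU$ and $\delta(\OF^\times)$, and $\beta_h$ is non-zero on it. In (\ref{Weil}) it is a pure tensor. Its second factor generates a quotient of the principal series of $\SL_2(\Fq)$ induced from the quadratic character. That principal series has two irreducible summands. In each of them, the non-trivial characters of the unipotent subgroup form a single orbit under squares. Hence there is a non-zero submodule $W'=\omega_\psi\otimes\kappa'$ of $W$ with the following property: on the $X_{12}(-n)$-invariants of $W'$, the group $X_{11}(1-2n)$ acts only by characters $\psi(a_hy^2x_{11})$ with $y\in\OF$.

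Next we show that $Y_{22}(2n-3)$ fixes $W$. For $2n-3\leq k\leq2n-1$, let $\fa_k$ be the lattice $\fa$ of (\ref{block}) with lower left entry $\p^k$. For $k\leq2n-2$, the product $\fa_k^2$ lies in $\fa_{k+1}$ and has integral upper right entry. So if $Y_{22}(k+1)$ fixes $W$, then $G\cap(1+\fa_k)$ acts on $W$ by characters $\psi(g_{24}+bg_{42})$ with $b\in\p^{-k-1}$. If $v(b)=-k-1$, then every $\xi$ in the corresponding coset has $v(\tr(\xi^2))=-k-1<-n$. Lemma \ref{intertwine} excludes this, and the assertion follows by descending induction.

Matrix multiplication shows that $A_{12}(-1)Y_{12}(2n-2)Y_{22}(2n-3)$ normalizes $G\cap(1+\fa_{2n-3})$ and its character $\psi(g_{24})$. This group therefore acts on $W$ through $\p^{-1}\cL/\cL\cong\Fq^2$, compatibly with $\SL(\cL)$. Every character of $\Fq^2$ is trivial on a line, and $\SL(\cL)$ permutes the lines transitively. Hence $E=E_{A_{12}(-1)}$ is non-zero on $W'$.

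Because $n\geq3$, the commutators of $A_{12}(-1)$ with $\mathcal H$ act trivially on $W$. So $E$ commutes with $\mathcal H$, and also with $X_{11}(1-2n)$. Thus $EW'$ contains a non-zero $X_{12}(-n)$-invariant vector $\phi'$ on which $X_{11}(1-2n)$ acts by $\psi(a_hy^2x_{11})$, with $y$ a unit or zero. Then $h(0,1)\phi'$ transforms under $C(2n-2,2n-3)$ by the character with $s=a_hy^2\varpi^{-2}$. This contradicts Lemma \ref{notype}.
\end{proof}

\subsection*{The main result}
\begin{theorem}\label{sharp}
Let $p$ be odd, $n\geq3$ and $f\geq0$. There exist an irreducible, admissible representation $\pi$ with a non-zero $\Si(\p^n)$-invariant vector, and a Bessel model of $\pi$ with $2m_0+v(\bd)=f$, in which the least level of a test vector is exactly $N(n,f)$.
\end{theorem}
\begin{proof}
Let $L$ be a field, unramified if $f$ is even and ramified if $f$ is odd. Choose $\Lambda$ trivial on $F^\times$ with $m_0=\lfloor f/2\rfloor$. If $f\geq2$, we can and do choose it with $\Lambda\neq\Lambda^\tau$ on the units, so that (\ref{obstruction}) fails. If $f\leq1$, then $\Lambda=\sigma\circ N_{L/F}$ with $\sigma$ unramified and $\sigma^2=1$. By Theorem \ref{main} and Proposition \ref{lower}, it suffices to find a regular $\pi$ that has $\Si(\p^n)$-invariant vectors and a Bessel functional, and for which (\ref{obstruction}) fails.

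\emph{The case of even $n$.} Let $\chi_1$ be a unitary character of $F^\times$ of conductor $r$ with $\chi_1(-1)=1$. The principal series $\pi=\chi_1\times\chi_1^{-1}\rtimes1$ is irreducible, and has Bessel functionals for all $L$ and all $\Lambda$ trivial on $F^\times$; see \cite[Table 2]{PS}. It is regular, with $\Xi=\diag(\alpha,-\alpha,-\alpha,\alpha)$ and $v(\alpha)=-r$. Its twists by unramified $\sigma$ with $\sigma^2=1$ have root number $\chi_1(-1)=1$. Proposition \ref{flow} and Lemmas \ref{sign} and \ref{small}, applied to an unramified algebra and the trivial character, provide an $\Si(\p^n)$-invariant vector.

\emph{The case of odd $n$.} Let $x=x_*$ and $m=m_*$. Take $\Xi$ of the shape (\ref{xi}), now with
$$
 \alpha_1=0,\quad(s_1,s_2)=(\ba,1),\quad B_{22}=-\ba B_{11},\quad v(B_{11})\geq2m-n,\quad v(B_{12})\geq m-n.
$$
Let $\alpha_2=0$ if $f<n$. If $f\geq n$, choose $\alpha_2$ of valuation $-m_0$ with $\Lambda(t(y))=\psi(2\alpha_2y)$ for $y\in\p^{m_0-1}$. Then $\Xi$ has depth $\geq-r$ at $x$, and $\psi_\Xi=\chi$ on $R\cap G_{x,\rho}$. Moreover,
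$$
 \tr(\Xi^2)=0,\qquad\det\Xi=\alpha_2^2B_{11}-\ba^2B_{11}^2-\ba B_{12}^2.
$$
We can arrange (\ref{regular}) in each case. If $f>n$, take $B_{12}=0$ and $\alpha_2^2B_{11}=\varpi^{-2n}$. If $f\leq n$ is odd, take $B_{12}=0$ and choose $B_{11}$ of minimal valuation so that the first two terms do not cancel, which is possible as $q\geq3$. If $f<n$ is even, use that a non-degenerate binary form over $\Fq$ represents $1$.

Since $m=0$ or $m\in\frac12+\Z$, the point $x$ is conjugate to $(-r,0)$. Let $M^\circ$ be the corresponding conjugate of $M(\OF)$. Then $G_{x,0}=M^\circ G_{x,0+}$, and $M^\circ K_x$ is conjugate to $\Si(\p^n)$. The graded pieces of $\mathfrak{sp}_4(F)$ at integral depth are identified with a Siegel Levi subalgebra $\mathfrak m\subset\mathfrak{sp}_4(\Fq)$, and those at depth in $\frac12+\Z$ with $\mathfrak m^\perp$.

The image $\bar\Xi\in\mathfrak m^\perp$ of $\Xi$ has a separable characteristic polynomial $X^4+D$. So its centralizer in $\mathfrak{sp}_4(\Fq)$ is spanned by $\bar\Xi$ and $\bar\Xi^3$, and meets $\mathfrak m$ trivially. Its centralizer in the Levi subgroup consists of the elements $g_0+g_1\bar\Xi^2$ whose square is a non-zero scalar, that is, of the non-zero multiples of $1$ and $\bar\Xi^2$. Hence the stabilizer $\Gamma$ of $\psi_\Xi$ in $ZG_{x,0}$ contains $ZG_{x,0+}$ with index $2$.

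We have $R\cap\Gamma\subset ZG_{x,0+}$. Indeed, $R\cap G_{x,0}$ is pro-$p$ modulo the center unless $f<n$ is even. In that case $\bar\Xi^2$ has the form $[A,-\det A]$, so it is not in the image of $R$.

Let $\varrho$ be an irreducible representation of $\Gamma/ZK_x$ containing the character of $(R\cap\Gamma)G_{x,\rho}$ defined by $\chi$ and $\psi_\Xi$. Put $M_j=M^\circ\cap G_{x,j}$. We claim that $\varrho^{M_j}\neq0$ for $j=\rho+\frac12,\dots,1$. This is clear for $j=\rho+\frac12$. For smaller $j$, take an eigenvector of $M_j$ in $\varrho^{M_{j+1}}$. Translation by $g\in G_{x,\rho-j}$ multiplies its character by the value of $\psi_\Xi$ on the commutator with $g$. Since ${\rm ad}\,\bar\Xi$ is injective on $\mathfrak m$, every character of $M_j/M_{j+1}$ trivial on the center arises in this way. So some translate is fixed by $M_j$, proving the claim.

After twisting $\varrho$ by a character of $\Gamma/ZG_{x,0+}$, we may thus assume that $\varrho$ has a vector fixed by $M^\circ\cap\Gamma$. The twist does not change the restriction to $R\cap\Gamma$. Let $\pi$ be an irreducible quotient of the representation of $G$ compactly induced from $\varrho$. It contains $\varrho$, and is regular.

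The translates of $\varrho$ by distinct cosets of $\Gamma$ in $ZG_{x,0}$ belong to distinct characters of $G_{x,\rho}$. So averaging over $M^\circ$ gives a non-zero $M^\circ K_x$-invariant vector. Likewise we get a non-zero $\chi$-eigenvector of $R\cap ZG_{x,0}$ in $V_x$. This group equals $R_x$, except that it has index $2$ if $f\leq n$ is odd. In that case we twist $\Lambda$, if necessary, by the unramified quadratic character of $L^\times$. Corollary \ref{exist} now provides a Bessel functional.

It remains to exclude (\ref{obstruction}) for $f\leq1$. A character occurring in $V_{0+}^{T(\OF)}$, in the notation of Sect.\ \ref{splitsec}, is represented by a matrix orthogonal to the Lie algebra of $TU'$. Its characteristic polynomial has the form $(X^2-b)^2$. By Lemma \ref{intertwine}, this is incompatible with the separability of $X^4+D$. Hence $\pi$ and $\pi\otimes\sigma$ satisfy (\ref{new}), and Lemma \ref{plus} gives $\varepsilon(1/2,\pi\otimes\sigma)=1$.
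\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BKV} R. Bezrukavnikov, D. Kazhdan, Y. Varshavsky, \emph{On the depth $r$ Bernstein projector}, Selecta Math. 22 (2016).
\bibitem{Co1} J. Cohen, \emph{Siegel $\p^2$ vectors for representations of $GSp(4)$}, arXiv:2407.15772.
\bibitem{Co2} J. Cohen, \emph{Siegel vectors for nongeneric depth zero supercuspidals of $GSp(4)$}, arXiv:2411.04973.
\bibitem{DPSS} M. Dickson, A. Pitale, A. Saha, R. Schmidt, \emph{Explicit refinements of B\"ocherer's conjecture for Siegel modular forms of squarefree level}, J. Math. Soc. Japan 72 (2020).
\bibitem{Fu} M. Furusawa, \emph{On the theta lift from ${\rm SO}_{2n+1}$ to $\widetilde{\rm Sp}_n$}, J. Reine Angew. Math. 466 (1995).
\bibitem{GS} W. T. Gan, G. Savin, \emph{Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence}, Compos. Math. 148 (2012).
\bibitem{GT} W. T. Gan, S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).
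\bibitem{Ho} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. 73 (1977).
\bibitem{HL} R. Howlett, G. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra 165 (1994).
\bibitem{LR} E. Lapid, S. Rallis, \emph{On the local factors of representations of classical groups}, in: Automorphic representations, $L$-functions and applications, de Gruyter, 2005.
\bibitem{MW} C. M{\oe}glin, J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).
\bibitem{MP1} A. Moy, G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).
\bibitem{MP2} A. Moy, G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).
\bibitem{Pi} A. Pitale, \emph{Steinberg representation of ${\rm GSp}(4)$: Bessel models and integral representation of $L$-functions}, Pacific J. Math. 250 (2011).
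\bibitem{PSS} A. Pitale, A. Saha, R. Schmidt, \emph{Simple supercuspidal representations of $\GSp_4$ and test vectors}, arXiv:2302.05148.
\bibitem{PS} A. Pitale, R. Schmidt, \emph{Bessel models for ${\rm GSp}(4)$: Siegel vectors of square-free level}, arXiv:1207.3119.
\bibitem{PT} D. Prasad, R. Takloo-Bighash, \emph{Bessel models for ${\rm GSp}(4)$}, J. Reine Angew. Math. 655 (2011).
\bibitem{RS} B. Roberts, R. Schmidt, \emph{Some results on Bessel functionals for ${\rm GSp}(4)$}, Doc. Math. 21 (2016).
\bibitem{SS} P. Schneider, U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).
\bibitem{Su} T. Sugano, \emph{On holomorphic cusp forms on quaternion unitary groups of degree $2$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1985).
\end{thebibliography}
\end{document}
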